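\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}.\ }
\newenvironment{proof}[1][Proof]{\head{#1}}{\ $\Box$\par\medskip}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pf}{Pf}

\title{An asymptotic Engel theorem for\\ symplectic alternating algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that symplectic alternating nil-algebras have the same growth as the
nilpotent ones: over a finite field $F$ there are $|F|^{n^3/3+o(n^3)}$ of them
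in dimension $2n$. We obtain the corresponding result for arbitrary
non-associative algebras. The method also shows that, in any fixed degree, the
variety of polynomial maps with constant non-zero Jacobian determinant has
asymptotically the dimension of the space of triangular maps.\\\\
{\small Keywords: Non-associative algebras, Symplectic, Engel, Nil-algebra,
Growth, Keller map.}
\end{abstract}

\section{Introduction}

The classification of minimal powerful $2$-Engel groups of class three
\cite{MT,T1} led Traustason to the following algebras, whose basic theory can be
found in \cite{T2,TTT,ST1}.

\head{Definition} Let $L$ be a finite dimensional vector space over a field $F$
with a non-degenerate alternating form $(\ ,\ )$ and an alternating bilinear
product. We call $L$ a {\it symplectic alternating algebra} if $(uv,w)=(vw,u)$
for all $u,v,w\in L$. It is a {\it nil-algebra} if the operator
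$R_x:u\mapsto ux$ is nilpotent for every $x\in L$.

\medskip
Giving the product amounts to giving the alternating ternary form $(uv,w)$. Let
$\dim L=2n$. Sorkatti and Traustason \cite{ST1} proved that $L$ is nilpotent
exactly when it has a standard (that is, symplectic) basis
$x_1,y_1,\ldots,x_n,y_n$ in which the only triples that can be non-zero are
\begin{equation}\label{pres}
 (x_iy_j,y_k),\quad (y_iy_j,y_k),\qquad 1\leq i<j<k\leq n.
\end{equation}
They deduced that, over a finite field $F$, there are $|F|^{n^3/3+O(n^2)}$
nilpotent algebras among the $|F|^{4n^3/3+O(n^2)}$ symplectic alternating
algebras of dimension $2n$.

For Lie algebras, Engel's theorem says that the nil condition is equivalent to
nilpotence. How much of this remains true here was investigated by Tortora, Tota
and Traustason \cite{TTT}. They proved nilpotence under the law $R_x^2=0$ and
classified the nil-algebras of dimension at most $8$. In general a nil-algebra
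has no presentation of the form (\ref{pres}), as the example below shows. Our
first theorem says that Engel's theorem nevertheless holds at the level of
growth. No bound is imposed on the index of nilpotence of the operators $R_x$.

In the next three statements $F$ is a finite field of characteristic $p$ and
$\epsilon>0$ is arbitrary. The implied constants depend only on $p$ and
$\epsilon$, and in the third statement also on $d$.

\begin{theo}\label{A}
The number of isomorphism classes of symplectic alternating nil-algebras of
dimension $2n$ over $F$ is
$$|F|^{n^3/3+O(n^{5/2+\epsilon})}.$$
\end{theo}

The phenomenon is not special to the symplectic case. Call an algebra, subject
to no identities, an {\it Engel algebra} if all its left and right
multiplication operators are nilpotent.

\begin{theo}\label{B}
The number of isomorphism classes of Engel algebras of dimension $N$ over $F$ is
$|F|^{N^3/3+O(N^{5/2+\epsilon})}$. The number of commutative ones and the number
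of alternating ones are both $|F|^{N^3/6+O(N^{5/2+\epsilon})}$.
\end{theo}

Again the leading terms are those for nilpotent algebras, whose varieties were
described by Kaygorodov, Khrypchenko and Lopes \cite{KKL}. For operations with
more than two arguments, the Engel condition is familiar from the Jacobian
problem. A polynomial map of affine $N$-space is a {\it Keller map} if its
Jacobian determinant is a non-zero constant polynomial. Every polynomial
automorphism is a Keller map. The simplest examples are the triangular maps
$z_i\mapsto z_i+g_i(z_{i+1},\ldots,z_N)$, which play the part of the nilpotent
algebras.

\begin{theo}\label{C}
Let $d\geq 2$. The number of Keller maps of degree at most $d$ in $N$ variables
over $F$ is
$$|F|^{N^{d+1}/(d+1)!+O(N^{d+1/2+\epsilon})}.$$
The same formula holds for polynomial automorphisms and for triangular maps.
\end{theo}

The exponents in these theorems also give the dimensions of the corresponding
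varieties over every algebraically closed field, including $\mathbb C$
(Corollary \ref{D}).

Growth results of this kind begin with the work of Higman \cite{Hi} and Sims
\cite{Si} on $p$-groups, and Neretin \cite{Ne} estimated the dimensions of the
varieties of Lie and associative algebras. Those upper bounds rest on the
structure theory of the objects counted, and no comparable theory is available
for Engel algebras. The closest classical result is Gerstenhaber's theorem
\cite{Ge} that a linear space of nilpotent $N\times N$ matrices has dimension at
most $\binom N2$. It bounds the size of one such space, whereas we need to bound
the number of spaces. The variety of pairs of matrices spanning such a space was
studied by Charbonnel and Moreau \cite{CM}.

Varieties of Keller maps and automorphisms of bounded degree appear in
\cite{BCW}. For automorphisms of the plane, the dimension was found by Furter
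\cite{Fu} and the number over a finite field by Drensky and Yu \cite{DY}. Since
Alp\"oge's counterexample to the Jacobian conjecture (see \cite{Ga}), it is known
that complex Keller maps need not be invertible, and Jelonek \cite{Je} has
examined how the two kinds of maps lie in the variety. Corollary \ref{D} shows
that, in fixed degree, non-invertible maps do not affect the leading term of its
dimension.

In Section 2 we show that an arbitrary set of symmetric multilinear maps over a
finite field can be approximated by means of a single subspace of the target.
The main tool is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners
and Tao. In Section 3 we show that a trace identity allows one to replace this
subspace by a nearly triangular one. The three theorems are proved in Section 4.

\head{Example} The matrices behind Suttles' commutative nil-algebra \cite{Su} are
easily adapted to our setting. Let $L$ have dimension $10$ and non-zero triples
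$$(x_2y_1,y_4)=(x_3y_2,y_4)=(x_1y_2,y_5)=1,\qquad (x_2y_3,y_5)=-1.$$
The ideal $I=Fx_4+Fx_5$ is central and $I^\perp$ contains $L^2$. If
$u\in ay_4+by_5+I^\perp$, then $-R_u$ acts on $I^\perp/I$ as the direct sum of
the nilpotent matrix
$$\begin{pmatrix}0&a&0\\ b&0&a\\ 0&-b&0\end{pmatrix}$$
and its transpose. Thus $L$ is a nil-algebra. It is not nilpotent, since
$(x_1y_5)y_4=x_1$.

\section{Linear approximation}

Let $F$ be a finite field of order $q$ and characteristic $p$. All logarithms
and entropies are taken to base $q$. Let $V$ and $E$ be vector spaces over $F$
of positive dimensions $N$ and $D$, and let $W$ be a linear space of symmetric
$\ell$-linear maps $V^\ell\to E$. For a subspace $S\leq E$ we write $W(S)$ for
the space of those maps in $W$ whose values lie in $S$. Only the case $\ell=1$
is needed for Theorems \ref{A} and \ref{B}.

We write $H(X)$ for Shannon entropy and $I(X;Y)$ for mutual information, and use
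their standard properties freely. If $X$ is an $E$-valued random variable and
$S$ is an additive subgroup of $E$, then $X+S$ denotes the image of $X$ in
$E/S$. For jointly distributed $E$-valued variables $X,Y$ we have
\begin{equation}\label{move}
 H(X+S)\leq H(X+Y+S)+I(X;Y),
\end{equation}
because $H(X+S)=H(X+S\mid Y)+I(X+S;Y)$ and $H(X+S\mid Y)=H(X+Y+S\mid Y)$.

The entropic Ruzsa distance is $d[X;Y]=H(X'-Y')-\frac12H(X)-\frac12H(Y)$, where
$X',Y'$ are independent copies of $X,Y$. We need two results about it.

\begin{itemize}
\item[(i)] {\it The polynomial Freiman--Ruzsa theorem} (\cite{GGMT1} for $p=2$,
\cite[Theorem 1.3]{GGMT2} in general). There is a constant $c_p$, depending only
on $p$, such that for any $E$-valued $X,Y$ there is an additive subgroup $S$ of
$E$ with $d[X;U_S]\leq c_p\,d[X;Y]$. Here $U_S$ is uniform on $S$.
\item[(ii)] {\it The entropic Balog--Szemer\'edi--Gowers lemma}
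\cite[Lemma A.2]{GGMT1}. For jointly distributed $E$-valued $X,Y$, the mean over
the values $s$ of $X+Y$ of $d[(X\mid X+Y=s);(Y\mid X+Y=s)]$ is at most
$$\delta(X,Y)=3I(X;Y)+2H(X+Y)-H(X)-H(Y).$$
\end{itemize}

\begin{lemm}\label{pfr}
For jointly distributed $E$-valued $X,Y$ there is an additive subgroup $S$ of
$E$, depending on the value of $X+Y$, such that
$$\Ex\log|S|+2H(X+S\mid X+Y)\leq H(X)+2c_p\,\delta(X,Y).$$
\end{lemm}

\begin{proof}
For any random variable $X'$ and any subgroup $S$ we have
$2d[X';U_S]=\log|S|+2H(X'+S)-H(X')$. Apply (i) after conditioning on each value
of $X+Y$, take the mean, and use (ii).
\end{proof}

For $u=(u_1,\ldots,u_{t\ell})\in V^{t\ell}$ and an $\ell$-element set $B$ of
indices, let $T(u_B)$ be the value of $T\in W$ on the vectors $u_i$, $i\in B$.
We call the sets $B_i=\{(i-1)\ell+1,\ldots,i\ell\}$, $1\leq i\leq t$, the
{\it blocks}, and all other $\ell$-element sets {\it mixed}. When $\ell=1$ there
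are no mixed sets.

The next theorem produces a subspace that is large enough to account for the
size of a given set of maps, but small enough to be nearly filled by their
values. The first step of the proof is a version of the conditioning argument
known as pinning \cite{Mo,RT}.

\begin{theo}\label{lin}
There is a constant $C$, depending only on $p$ and $\ell$, with the following
property. Let $\cF$ be a non-empty subset of $W$, let $k,t$ be positive integers
and put $\eta=D/k$. Then there is a subspace $S\leq E$ for which the following
hold.
\begin{itemize}
\item[{\rm (a)}] $\log|\cF|\leq\dim W(S)+C(ktN^{\ell-1}D+N^\ell\eta)$.
\item[{\rm (b)}] There are $u\in V^{t\ell}$ and $\cG\subseteq\cF$ such that the
values $T(u_B)$ with $B$ mixed, and the cosets $T(u_{B_i})+S$, do not depend on
$T\in\cG$, while the tuple $(T(u_{B_1}),\ldots,T(u_{B_t}))$ takes at least
$q^{t\dim S-Ct\eta}$ values on $\cG$.
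\end{itemize}
\end{theo}

\begin{proof}
Let $T$ be uniform on $\cF$. By {\it fresh} vectors we mean uniform elements of
$V$ that are independent of each other and of everything chosen earlier.

\smallskip\noindent{\it Step 1: conditioning.}
Take fresh vectors $w_1,w_2,\ldots$. Let $Z_i$ consist of $w_1,\ldots,w_i$
together with the $(\ell-1)$-linear maps $T(w_1,\cdot),\ldots,T(w_i,\cdot)$. For
fresh $u\in V^\ell$ put $h_i=H(T(u)\mid u,Z_i)$. Then
$D\geq h_0\geq h_1\geq\cdots\geq0$. With $m=2t\ell$, there is therefore some
$j\leq(k-1)m$ such that
\begin{equation}\label{flat}
 h_j-h_{j+m}\leq\eta.
\end{equation}
Suppose that $u=(u_1,\ldots,u_s)$ is fresh, that $B$ is an $\ell$-element set of
indices, and that $Y$ is any collection of values $T(u_{B'})$ with $B'\neq B$.
Each $B'$ contains an index outside $B$. By symmetry, $Y$ is thus determined by
$u$ and the maps $T(u_a,\cdot)$ with $a\notin B$. Regarding these $u_a$ as
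$w_{i+1},\ldots,w_{i+s-\ell}$, we obtain
\begin{equation}\label{keep}
 H(T(u_B)\mid u,Z_i,Y)\geq h_{i+s-\ell}.
\end{equation}
In particular, for fresh $x,y\in V$ and $v\in V^{\ell-1}$,
\begin{equation}\label{mut}
 I\bigl(T(x,v);T(y,v)\mid x,y,v,Z_i\bigr)\leq h_i-h_{i+1}\leq\eta
 \qquad(i=j,\ j+1).
\end{equation}

\smallskip\noindent{\it Step 2: a subgroup.}
Condition on $(x,y,v,Z_j)$ and apply Lemma \ref{pfr} to $T(x,v)$ and $T(y,v)$,
whose sum is $T(x+y,v)$. All three entropies have mean $h_j$, so by (\ref{mut})
the mean of $\delta$ is at most $3\eta$. We get a random subgroup $S_0$, which
is a function of $(x,y,v,Z_j,T(x+y,v))$.

Now take $w_{j+1}=x+y$, and put $Z=Z_{j+1}$ and $u^0=(x,v)$. Then $u^0$ is
uniform and independent of $(T,Z)$, and $(u^0,Z)$ determines
$(x,y,v,Z_j,T(x+y,v))$. Hence $S_0$ is a function of $(u^0,Z)$ and
$$\Ex\log|S_0|+2H(T(u^0)+S_0\mid u^0,Z)\leq h_j+6c_p\eta.$$
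Let $u\in V^\ell$ be fresh. Let $u^i$ be obtained from $u^0$ by replacing its
first $i$ coordinates by those of $u$. The difference $T(u^{i-1})-T(u^i)$ is the
value of $T$ on the tuple obtained from $u^i$ by replacing $u_i$ by $u^0_i-u_i$.
The vectors $u_i$, $u^0_i-u_i$ and the other coordinates of $u^i$ are
independent and uniform. So (\ref{move}) and (\ref{mut}) give
$$H(T(u^i)+S_0\mid u,u^0,Z)\leq H(T(u^{i-1})+S_0\mid u,u^0,Z)+\eta.$$
As $u^\ell=u$ and $h_j\leq h_{j+1}+\eta$, we conclude that
\begin{equation}\label{sub}
 \Ex\log|S_0|+2H(T(u)+S_0\mid u,u^0,Z)\leq h_{j+1}+C_1\eta,
\end{equation}
where $C_1=6c_p+2\ell+1$.

\smallskip\noindent{\it Step 3: a subspace.}
For each value $z$ of $Z$, define a function on the additive subgroups of $E$ by
$$\Psi_z(S)=\log|S|+2H(T(u)+S\mid u,Z=z).$$
The cosets of a vector modulo $S$ and $S'$ together determine its coset modulo
$S\cap S'$, and each of them determines its coset modulo $S+S'$. Submodularity
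of entropy therefore gives
$$\Psi_z(S\cap S')+\Psi_z(S+S')\leq\Psi_z(S)+\Psi_z(S').$$
Thus a sum of minimisers of $\Psi_z$ is a minimiser, and there is a unique
largest minimiser $S_z$. Rescaling the first coordinate of $u$ shows that
$\Psi_z(cS)=\Psi_z(S)$ for every non-zero $c\in F$. Hence $S_z$ is an
$F$-subspace.

Put $a=\Ex\dim S_Z$ and $b=H(T(u)+S_Z\mid u,Z)$. The left hand side of
(\ref{sub}) is $\Ex\Psi_Z(S_0)$, so $a+2b\leq h_{j+1}+C_1\eta$. On the other
hand $h_{j+1}\leq a+b$. It follows that
\begin{equation}\label{ab}
 b\leq C_1\eta,\qquad a+b\leq h_{j+1}+C_1\eta.
\end{equation}

\smallskip\noindent{\it Step 4: the choice of $z$.}
Take fresh $u'\in V^{t\ell}$. Let $X=(T(u'_{B_1}),\ldots,T(u'_{B_t}))$, let
$\bar X$ be the tuple of the corresponding cosets of $S_Z$, and let $Y$ be the
collection of all $T(u'_B)$ with $B$ mixed. By the chain rule, (\ref{keep}) and
(\ref{flat}), we have $H(X\mid u',Z,Y)\geq t(h_{j+1}-\eta)$. Also
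$H(\bar X\mid u',Z)\leq tb$. So by (\ref{ab}),
$$H(X\mid u',Z,Y,\bar X)\geq t(h_{j+1}-\eta-b)\geq ta-(C_1+1)t\eta.$$
Consider the three non-negative functions
\begin{align*}
 \alpha(z)&=\log|\cF|-H(T\mid Z=z),\\
 \beta(z)&=H(T(u)+S_z\mid u,Z=z),\\
 \gamma(z)&=t\dim S_z-H(X\mid u',Y,\bar X,Z=z).
\end{align*}
The mean of $\alpha$ is $I(T;Z)\leq(j+1)N^{\ell-1}D\leq kmN^{\ell-1}D$. The means
of $\beta$ and $\gamma$ are at most $C_1\eta$ and $(C_1+1)t\eta$. By Markov's
inequality there is a value $z$ at which each function is at most four times the
stated bound. Put $S=S_z$.

The reduction of $T$ modulo $S$ is determined by its values on the $N^\ell$
tuples formed from $\ell$ bases of $V$. Choose these ordered bases independently
and uniformly. Each tuple is then uniform on $(V\setminus\{0\})^\ell$, a set of
density at least $2^{-\ell}$ in $V^\ell$. Given $Z=z$, the reduction therefore
has entropy at most $(2N)^\ell\beta(z)$. Two maps with the same reduction differ
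by an element of $W(S)$, so
$$\log|\cF|\leq\alpha(z)+(2N)^\ell\beta(z)+\dim W(S).$$
This proves (a). For (b), fix values of $u',Y,\bar X$ for which the conditional
entropy of $X$ is at least $t\dim S-\gamma(z)$, and let $\cG$ be the set of maps
in $\cF$ that are consistent with these values and with $z$.
\end{proof}

\section{The structure of the approximating subspace}

We keep the notation of Section 2. A bar over a vector space denotes extension
of scalars to the algebraic closure $\bar F$. Fix an integer $K\geq3$.

\head{Definition} A $K$-linear form $f$ on $E$ is a {\it leading law} of
$\cF\subseteq W$ if, for every $u\in V^{K\ell}$, the function
$$T\mapsto f(T(u_{B_1}),\ldots,T(u_{B_K}))$$
on $\cF$ is a sum of $K$ functions, the $i$th of which depends only on the
values $T(u_B)$ with $B\neq B_i$.

\medskip
The basic example is a form for which this function is always zero. We will show
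that a leading law nearly vanishes on the subspace given by Theorem \ref{lin}.
To measure this, consider the equations
\begin{equation}\label{zero}
 f(s_1,\ldots,s_{K-1},s)=0\quad\mbox{for all }s\in S
\end{equation}
in the unknowns $s_1,\ldots,s_{K-1}$. The {\it analytic rank} $\ar(f|S)$ of Gowers
and Wolf \cite{GW} is defined by letting $q^{-\ar(f|S)}$ be the density of the
solutions in $S^{K-1}$. This density is also the mean of
$\chi(f(s_1,\ldots,s_K))$ over $S^K$, for any non-trivial additive character
$\chi$ of $F$. The {\it geometric rank} $\gr(f|S)$ of Kopparty, Moshkovitz and
Zuiddam \cite{KMZ} is the codimension of the variety of solutions in
$\bar S^{K-1}$. It is defined in the same way for any subspace of $\bar E$.

\begin{lemm}\label{bias}
In Theorem \ref{lin}, put $\Delta=Ct\eta$ and suppose that
$\binom tK\geq\Delta+1$. Then every $K$-linear leading law $f$ of $\cF$
satisfies $\ar(f|S)\leq2^K(\Delta+1)$.
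\end{lemm}

\begin{proof}
The tuples in part (b) of the theorem form a subset $\Omega$, of density at
least $q^{-\Delta}$, in a product of $t$ cosets of $S$. Let
$X=(X_1,\ldots,X_t)$ be uniform on this product. For each $K$-element set
$A=\{i_1<\cdots<i_K\}\subseteq\{1,\ldots,t\}$, apply the definition of a leading
law to the vectors in the blocks $B_{i_1},\ldots,B_{i_K}$. The mixed values are
constant on $\cG$, so we get a function
$$P_A(X)=f(X_{i_1},\ldots,X_{i_K})-\sum_{i\in A}\phi_{A,i}(X)$$
that vanishes on $\Omega$, where $\phi_{A,i}$ depends only on the $X_j$ with
$j\in A\setminus\{i\}$. Choose coefficients $c_A\in F$ independently and
uniformly. Then
$$q^{-\Delta}\leq\Pr\bigl(P_A(X)=0\mbox{ for all }A\bigr)
 =\Ex_c\,\Ex_X\,\chi\Bigl(\sum_Ac_AP_A(X)\Bigr).$$
Suppose that $c_A\neq0$ for some $A$, and fix the $X_i$ with $i\notin A$. The
argument of $\chi$ becomes $c_Af(X_{i_1},\ldots,X_{i_K})$ plus terms each of
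which is independent of one of these $K$ variables. One application of the
Cauchy--Schwarz inequality for each variable removes these terms. So the $2^K$th
power of the absolute value of the mean is at most
$$\Ex\,\chi\bigl(c_Af(X_{i_1}-X'_{i_1},\ldots,X_{i_K}-X'_{i_K})\bigr)
 =q^{-\ar(f|S)},$$
where $X'$ is an independent copy of $X$. Treating $c=0$ separately, we obtain
$$q^{-\Delta}\leq q^{-\binom tK}+q^{-\ar(f|S)/2^K}.$$
The first term on the right is at most $q^{-\Delta}/2$. Hence the second is at
least $q^{-\Delta}/2\geq q^{-\Delta-1}$.
\end{proof}

The next comparison is known from the work of Chen and Ye \cite{CY} and of
Moshkovitz and Zhu \cite{MZ}. We include a proof, since it matters that the
constant does not depend on $q$.

\begin{lemm}\label{ranks}
Let $e$ be an integer with $2^e\geq K^2$. Then $\gr(f|S)\leq e^K\ar(f|S)$.
\end{lemm}

\begin{proof}
Let $F'$ be the field with $Q=q^e$ elements, and put $g=\gr(f|S)$. The equations
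(\ref{zero}) have degree less than $K$. Taking $g$ general linear combinations
of them over $\bar F$, we get a variety of pure codimension $g$ and degree at
most $K^g$ that contains all solutions. A variety of pure dimension $r$ and
degree $a$ has at most $aQ^r$ points with coordinates in $F'$. So the solutions
over $F'$ have density at most $(K/Q)^g\leq Q^{-g/2}\leq q^{-g}$.

This says that the $F$-multilinear form $\mathrm{Tr}_{F'/F}\circ f$ on
$S\otimes F'$ has analytic rank at least $g$. When expanded in a basis of $F'$
over $F$, it is a sum of $e^K$ forms, each a scalar multiple of $f$ composed
with coordinate projections onto $S$. Each has analytic rank at most
$\ar(f|S)$. The lemma follows because analytic rank is subadditive
\cite[Theorem 1.5]{Lo}.
\end{proof}

We now move the subspace into a special position. Borel's fixed point theorem
was used in a similar way by Draisma, Kraft and Kuttler \cite{DKK} in their
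extension of Gerstenhaber's theorem.

\begin{theo}\label{red}
Put $\theta=2/(K-1)$ and suppose that $D\leq2N^2$. Let $\cF\subseteq W$ be
non-empty with $K$-linear leading laws $f_1,\ldots,f_r$. Let $G$ be a connected
soluble linear algebraic group over $\bar F$ that acts linearly on $\bar V$ and
$\bar E$ and preserves $\bar W$ and each $f_i$. Then there is a $G$-invariant
subspace $S\leq\bar E$ such that
$$\gr(f_i|S)=O(N^{3/2+\theta})\quad(1\leq i\leq r),\qquad
 \log|\cF|\leq\dim\bar W(S)+O(N^{\ell+3/2+\theta}).$$
The implied constants depend only on $p$, $\ell$ and $K$.
\end{theo}

\begin{proof}
For bounded $N$ we may take $S=\bar E$, so let $N$ be large. Apply Theorem
\ref{lin} with $k=\lceil N^{1/2}\rceil$ and $t=\lceil N^\theta\rceil$, and call
the resulting subspace $S_1$. The error term in part (a) is
$O(N^{\ell+3/2+\theta})$. Moreover $\Delta=O(tN^{3/2})$, whereas
$\binom tK\geq(t/K)^K\geq tN^2/K^K$. Thus Lemmas \ref{bias} and \ref{ranks} give
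$\gr(f_i|S_1)=O(N^{3/2+\theta})$.

In the Grassmannian of subspaces of $\bar E$ of dimension $\dim S_1$, consider
the set of those $S$ for which
$$\dim\bar W(S)\geq\dim W(S_1),\qquad \gr(f_i|S)\leq\gr(f_i|S_1)\quad
 (1\leq i\leq r).$$
This set contains $\bar S_1$ and is $G$-invariant. It is also closed. Indeed, the
spaces $\bar W(S)$ and the solution sets of (\ref{zero}) form closed families of
cones over the Grassmannian, and in such a family the dimension of the fibre is
upper semicontinuous. By Borel's fixed point theorem, the set contains a fixed
point of $G$.
\end{proof}

It remains to see what small geometric rank means for the form that we will use.
On the space $M_N$ of $N\times N$ matrices, with matrix units $e_{ij}$, let
$$\tau(A_1,\ldots,A_K)=\sum_{\sigma\in\mathrm{Sym}(K-1)}
 \tr(A_{\sigma(1)}\cdots A_{\sigma(K-1)}A_K).$$
This is a sum over all cyclic orderings of the arguments. It is symmetric and
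invariant under conjugation. For $S\leq\bar M_N$, let $\lambda(S)$ be the number
of pairs $i>j$ with $e_{ij}\in S$.

\begin{prop}\label{tri}
Let $S\leq\bar M_N$ be invariant under conjugation by the group of invertible
upper triangular matrices. If some element of $S$ has a non-zero $(i,j)$ entry
with $i\neq j$, then $e_{ij}\in S$. Furthermore,
$$\lambda(S)\leq18K^4\bigl(\gr(\tau|S)+N\bigr).$$
\end{prop}

\begin{proof}
The space $S$ is the sum of its weight spaces for the diagonal torus, and the
non-zero weights of $\bar M_N$ have multiplicity one. This gives the first
statement.

Call an interval $I\subseteq\{1,\ldots,N\}$ {\it full} if $e_{ab}\in S$ for all
distinct $a,b\in I$. If $e_{ij}\in S$ with $i>j$, then $[j,i]$ is full. For the
$(a,b)$ entry of $ge_{ij}g^{-1}$ is $g_{ai}(g^{-1})_{jb}$, which is non-zero for
a general upper triangular $g$ whenever $a\leq i$ and $j\leq b$.

From these $\lambda(S)$ intervals choose a longest one, discard all that meet
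it, and repeat. We obtain disjoint full intervals $I_1,\ldots,I_s$ such that
each of the original intervals meets some $I_\nu$ of at least its own length.
Given $\nu$, there are at most $3|I_\nu|$ choices for each of its endpoints. With
$b_\nu=\lfloor|I_\nu|/K\rfloor$, we thus have
\begin{equation}\label{vit}
 \lambda(S)\leq9\sum_\nu|I_\nu|^2\leq18K^2\Bigl(\sum_\nu b_\nu^2+N\Bigr).
\end{equation}
In each $I_\nu$ choose disjoint subsets $J_{\nu,1},\ldots,J_{\nu,K}$ of size
$b_\nu$, and read the second index modulo $K$. Let $S_c\leq S$ be spanned by the
$e_{ab}$ with $a\in J_{\nu,c}$ and $b\in J_{\nu,c+1}$ for some $\nu$. Then
$S_cS_{c'}=0$ unless $c'=c+1$. So for $A_c\in S_c$ we have
$\tau(A_1,\ldots,A_K)=\tr(A_1\cdots A_K)$, and this vanishes for all
$A_K\in S_K$ only if $A_1\cdots A_{K-1}=0$.

The solutions of (\ref{zero}) for $\tau$ form a cone of codimension
$\gr(\tau|S)$ in $S^{K-1}$. Every component contains $0$, so the cone meets the
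subspace $S_1\times\cdots\times S_{K-1}$ in codimension at most $\gr(\tau|S)$.
Hence the condition $A_1\cdots A_{K-1}=0$ has codimension at most $\gr(\tau|S)$
in that subspace.

This condition says, independently for each $\nu$, that a product of $K-1$
arbitrary $b_\nu\times b_\nu$ matrices is zero. One of the factors must then
have nullity at least $b_\nu/K$. The square matrices of nullity at least $a$
form a variety of codimension $a^2$. Therefore
$\sum_\nu b_\nu^2\leq K^2\gr(\tau|S)$, and (\ref{vit}) gives the result.
\end{proof}

\section{The growth of nil-algebras and Keller maps}

Given $\epsilon>0$, choose $K\geq3$ not divisible by $p$ such that
$\theta=2/(K-1)\leq\epsilon$. If $\pi$ is a homogeneous polynomial of degree $K$
on $E$, then its polarisation
\begin{equation}\label{pol}
 f(A_1,\ldots,A_K)=\sum_{I\subseteq\{1,\ldots,K\}}(-1)^{K-|I|}\,
 \pi\Bigl(\sum_{i\in I}A_i\Bigr)
\end{equation}
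is $K$-linear. The polarisation of $\tr A^K$ is $K\tau$.

An isomorphism class of algebras of dimension $N$ accounts for at most $q^{N^2}$
products on a fixed space. For Theorems \ref{A} and \ref{B} it is therefore
enough to count products.

\subsection{Symplectic alternating algebras}

Let $V$ be symplectic of dimension $N=2n$, with standard basis
$x_1,y_1,\ldots,x_n,y_n$, where $(x_i,y_i)=1$. By means of $a\mapsto(a,\cdot)$ we
identify $E=\wedge^2V$ and $W=\wedge^3V$ with the spaces of alternating binary
and ternary forms on $V$. We view $T\in W$ as the linear map
$x\mapsto T(x,\cdot,\cdot)$ from $V$ to $E$. Each $A\in\bar E$ defines an
operator $\hat A$ by $A(u,v)=(\hat Au,v)$. If $T$ is the ternary form of an
algebra, then the operator of $T(x)$ is $-R_x$.

In characteristic $2$ the traces of the powers of $\hat A$ all vanish. To treat
all characteristics together we use the Pfaffian. Let $J$ be the Gram matrix of
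the symplectic form. Then $\Pf(zJ-A)/\Pf(J)$ is a monic polynomial in $z$, of
degree $n$, whose square is $\det(z-\hat A)$. Let $\pi(A)$ be the sum of the
$K$th powers of its roots. By Newton's identities, $\pi$ is a homogeneous
polynomial of degree $K$ with integer coefficients. It is invariant under
$\mathrm{Sp}(\bar V)$ and vanishes when $\hat A$ is nilpotent. Let $f$ be its
polarisation.

Let $E_0\leq\bar E$ be spanned by all $x_a\wedge y_b$. The operator of
$x_a\wedge y_b$ sends $x_b$ to $x_a$ and $y_a$ to $y_b$, and kills the other
basis vectors. We identify $E_0$ with $\bar M_n$ by taking the matrix of this
action with respect to the ordered basis $x_n,\ldots,x_1$. The matrix units
below the diagonal are then the $x_i\wedge y_j$ with $i<j$. If $A\in E_0$
corresponds to the matrix $M$, then $\det(z-\hat A)=\det(z-M)^2$, so
$\pi(A)=\tr M^K$. Thus $f$ restricts to $K\tau$ on $E_0$.

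\begin{proof}[Proof of Theorem \ref{A}]
Let $\cF\subseteq W$ be the set of ternary forms of nil-algebras. The
presentations (\ref{pres}) give $\log|\cF|\geq2\binom n3$. By (\ref{pol}) we have
$f(T(u_1),\ldots,T(u_K))=0$ for all $T\in\cF$ and $u_i\in V$, so $f$ is a leading
law of $\cF$. Let $G$ be the Borel subgroup of $\mathrm{Sp}(\bar V)$ that
stabilises the flag
$$\bar Fx_n<\bar Fx_n+\bar Fx_{n-1}<\cdots<\bar Fx_n+\cdots+\bar Fx_1.$$
Theorem \ref{red} provides a $G$-invariant subspace $S\leq\bar E$ with
\begin{equation}\label{saa}
 \gr(f|S)=O(n^{3/2+\epsilon}),\qquad
 \log|\cF|\leq\dim\bar W(S)+O(n^{5/2+\epsilon}).
\end{equation}
The space $S\cap E_0$ is invariant under conjugation by upper triangular
matrices. Geometric rank does not increase on passing to a subspace, by the
argument with cones in the proof of Proposition \ref{tri}. That proposition
therefore gives $\lambda(S\cap E_0)=O(n^{3/2+\epsilon})$.

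Call the elements $x_i\wedge y_j$ and $y_i\wedge y_j$ with $i<j$ {\it bad}. The
transvection $y_i\mapsto y_i+x_i$ lies in $G$, so $y_i\wedge y_j\in S$ implies
$x_i\wedge y_j\in S$. Hence $S$ contains at most $2\lambda(S\cap E_0)$ bad
elements. The non-zero weights of the diagonal torus of $G$ on $\bar E$ have
multiplicity one. So a bad element lies in $S$ as soon as it occurs with
non-zero coefficient in some element of $S$.

Now let $T\in\bar W(S)$, and let $a\wedge b\wedge c$ be a product of basis
vectors that occurs in $T$. Choose $u$ with $(a,u)=1$ that is orthogonal to all
other basis vectors. Then $b\wedge c$ occurs in $T(u)\in S$. Likewise
$a\wedge b$ and $a\wedge c$ occur in elements of $S$. There are three
possibilities.
\begin{itemize}
\item[(1)] The product involves both $x_i$ and $y_i$ for some $i$. There are
fewer than $2n^2$ such products.
\item[(2)] One of its three pairs is, up to sign, a bad element, which then lies
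in $S$. There are at most $4n\lambda(S\cap E_0)$ such products.
\item[(3)] Its indices are $i<j<k$ and no pair is bad. Then neither $y_j$ nor
$y_k$ occurs, so up to sign the product is $x_i\wedge x_j\wedge x_k$ or
$y_i\wedge x_j\wedge x_k$.
\end{itemize}
The products in (3) are precisely those that give the presentations
(\ref{pres}). Thus $\dim\bar W(S)\leq2\binom n3+O(n^{5/2+\epsilon})$, and the
theorem follows from (\ref{saa}).
\end{proof}

\head{Remark} The upper bound holds equally for the set of algebras on $V$ in
which the characteristic polynomial of $R_x$ is any prescribed function of $x$.
Indeed $f(T(u_1),\ldots,T(u_K))$ is then independent of $T$, so $f$ is still a
leading law.

\subsection{Engel algebras}

\begin{proof}[Proof of Theorem \ref{B}]
Let $V$ have basis $v_1,\ldots,v_N$ and write $v_jv_k=\sum_ic^i_{jk}v_i$. If
$c^i_{jk}=0$ unless $i<\min(j,k)$, then all multiplication operators are
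strictly upper triangular. This gives the lower bounds.

Put $E=M_N\oplus M_N$, and identify a product with the map
$x\mapsto(L_x,R_x)$ given by left and right multiplication. Let $W$ be the space
of all products, of commutative products or of alternating products, as
appropriate, and let $\cF$ be the set of Engel products in $W$. Let
$\rho_1,\rho_2$ be the two projections of $E$. By (\ref{pol}), the forms
$\tau\circ\rho_1$ and $\tau\circ\rho_2$ are leading laws of $\cF$.

Apply Theorem \ref{red} with the upper triangular group, and put
$S_i=\rho_i(S)$. The solution set of (\ref{zero}) for $\tau\circ\rho_i$ on $S$ is
the preimage, under a surjective linear map, of that for $\tau$ on $S_i$. So the
two geometric ranks agree, and Proposition \ref{tri} gives
$\lambda(S_i)=O(N^{3/2+\epsilon})$.

The constant $c^i_{jk}$ is the $(i,k)$ entry of $L_{v_j}$ and the $(i,j)$ entry
of $R_{v_k}$. Apart from at most $N(\lambda(S_1)+\lambda(S_2))$ triples, it
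therefore vanishes on $\bar W(S)$ unless $i\leq\min(j,k)$. There are
$N^3/3+O(N^2)$ triples satisfying this inequality. In the commutative and
alternating cases we need only count the $N^3/6+O(N^2)$ of them with $j\leq k$.
Theorem \ref{red} now gives the upper bounds.
\end{proof}

\subsection{Keller maps}

\begin{proof}[Proof of Theorem \ref{C}]
The triangular maps of degree at most $d$ have at least $\binom N{d+1}$ free
coefficients. It thus suffices to prove the upper bound for Keller maps.
Composing with one of at most $q^{N^2+N}$ affine automorphisms, we may assume
that the map is $z\mapsto z+P(z)$, where $P$ has only terms of degrees
$2,\ldots,d$. Its Jacobian matrix $1+JP$ then has determinant $1$.

Fix all coefficients of $P$ other than those of the square-free monomials of
degree $d$. This can be done in $q^{O(N^d)}$ ways. Put $V=F^N$, $E=M_N$ and
$\ell=d-1$. Using directional derivatives, associate to $P$ the map
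$T:V^\ell\to E$ given by
$$T(u_1,\ldots,u_\ell)v=\partial_{u_1}\cdots\partial_{u_\ell}\partial_vP.$$
Then $T$ determines the remaining coefficients of $P$. It lies in the space $W$
of those maps for which $T(u_1,\ldots,u_\ell)v$ is symmetric in all $d$
arguments. Let $\cF$ be the set of maps $T$ that arise from Keller maps with the
fixed coefficients. We may assume that $\cF$ is non-empty.

We claim that $\tau$ is a leading law of $\cF$. Let $m=K\ell$ and $u\in V^m$,
and work over the ring $F[t_1,\ldots,t_m]/(t_1^2,\ldots,t_m^2)$. With
$t_B=\prod_{i\in B}t_i$, we have
$$JP(t_1u_1+\cdots+t_mu_m)=\sum_{1\leq|B|\leq\ell}t_BJ_B,$$
where $J_B$ is the value at $0$ of the derivative of $JP$ in the directions
$u_i$, $i\in B$. If $|B|=\ell$ then $J_B=T(u_B)$. If $|B|<\ell$ then $J_B$
depends only on $u$ and the fixed coefficients. Write the sum as $Q+t_1Q'$,
where $Q,Q'$ do not involve $t_1$. Then $\det(1+Q)=1$ and
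$$1=\det(1+Q+t_1Q')=1+t_1\tr\bigl(Q'(1+Q)^{-1}\bigr).$$
Expanding the inverse and taking the coefficient of $t_1\cdots t_m$, we get
$$\sum(-1)^{s-1}\tr(J_{A_1}\cdots J_{A_s})=0.$$
Here the sum runs over the ordered partitions $(A_1,\ldots,A_s)$ of
$\{1,\ldots,m\}$ into non-empty sets of size at most $\ell$ with $1\in A_1$. The
partitions into the blocks $B_1,\ldots,B_K$ contribute
$(-1)^{K-1}\tau(T(u_{B_1}),\ldots,T(u_{B_K}))$. Every other partition omits one
of the blocks. This proves the claim.

By Theorem \ref{red} and Proposition \ref{tri} there is a subspace
$S\leq\bar M_N$, invariant under the upper triangular group, with
$$\lambda(S)=O(N^{3/2+\epsilon}),\qquad
 \log|\cF|\leq\dim\bar W(S)+O(N^{d+1/2+\epsilon}).$$
Let $v_1,\ldots,v_N$ be the usual basis of $V$. As coordinates on $\bar W$ we may
take the $(i,j_1)$ entries of the matrices $T(v_{j_2},\ldots,v_{j_d})$, where
$j_1\leq\cdots\leq j_d$. Such a coordinate vanishes on $\bar W(S)$ unless
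$i\leq j_1$ or $e_{ij_1}\in S$. Hence
$$\dim\bar W(S)\leq\binom{N+d}{d+1}+\lambda(S)N^{d-1}
 \leq\frac{N^{d+1}}{(d+1)!}+O(N^{d+1/2+\epsilon}).$$
Summing over the choices of the fixed coefficients completes the proof.
\end{proof}

\subsection{Algebraically closed fields}

\begin{coro}\label{D}
Let the ground field be algebraically closed and let $\epsilon>0$.
\begin{itemize}
\item[{\rm (a)}] The variety of symplectic alternating nil-algebra structures on
a symplectic space of dimension $2n$ has dimension $n^3/3+O(n^{5/2+\epsilon})$.
\item[{\rm (b)}] The variety of Engel products on a space of dimension $N$ has
dimension $N^3/3+O(N^{5/2+\epsilon})$. For commutative or alternating products
the dimension is $N^3/6+O(N^{5/2+\epsilon})$.
\item[{\rm (c)}] For $d\geq2$, the Keller maps and the polynomial automorphisms
of degree at most $d$ in $N$ variables both form varieties of dimension
$N^{d+1}/(d+1)!+O(N^{d+1/2+\epsilon})$.
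\end{itemize}
The implied constants depend only on $\epsilon$, $d$ and the characteristic.
\end{coro}

\begin{proof}
The linear families used above give the lower bounds. For the upper bound in (c)
it suffices to consider the Keller maps $z+P(z)$ with $P$ having no constant or
linear terms, as this changes the dimension by $O(N^2)$. In each case the variety
is a geometric fibre of an affine scheme $X$ of finite type over $\mathbb Z$. Its
equations say that the $N$th powers of the multiplication operators vanish
identically in $x$, or that $\det(1+JP)=1$.

The proofs above bound $\log_q|X(\mathrm{GF}(q))|$ by a quantity that is the same
for all powers $q$ of $p$. By the Lang--Weil estimate \cite{LW}, this quantity
also bounds the dimension of the fibre in characteristic $p$.

The equations of $X$ are homogeneous for positive weights: give a structure
constant weight $1$, and give a coefficient of a term of degree $r$ in $P$
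weight $r-1$. So every component of every fibre passes through the origin. The
local dimension of the fibres is upper semicontinuous along the zero section, by
Chevalley's theorem. Hence the dimension in characteristic $0$ is at most the
dimension in characteristic $2$.
\end{proof}

\head{Remark} These results concern the exponent of growth. They do not say that
almost all nil-algebras are nilpotent, or that almost all Keller maps are
invertible. We also do not know whether the error term in Theorem \ref{A} can be
reduced to $O(n^2)$, which is its size in the nilpotent case.

\end{document}
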